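\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\LL{\mathbb{L}}
\def\Om{\Omega}\def\Ga{\Gamma}\def\om{\omega}\def\ka{\kappa}
\def\al{\alpha}\def\ga{\gamma}\def\de{\delta}\def\si{\sigma}
\def\ep{\varepsilon}\def\pa{\partial}\def\ii{\mathrm{i}}
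\def\wh{\widehat}\def\wt{\widetilde}\def\wto{\rightharpoonup}
\def\E{\mathbf{E}}\def\H{\mathbf{H}}\def\n{\mathbf{n}}\def\g{\mathbf{g}}
\def\M{\mathcal{M}}\def\Lc{\mathcal{L}}\def\D{\mathcal{D}}\def\C{\mathcal{C}}
\def\K{\mathcal{K}}\def\V{\mathcal{V}}\def\X{\mathcal{X}}\def\A{\mathcal{A}}
\def\G{\mathcal{G}}\def\Hs{\mathfrak{H}}

\begin{document}
\title{M-dissipative boundary conditions for Maxwell operators\\ as limits of Leontovich conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eller and Karabash parametrized the m-dissipative boundary conditions for Maxwell operators in a Lipschitz domain by means of nonlocal operators on the boundary. We describe these conditions in terms of pointwise surface impedances. An m-dissipative Maxwell operator is a strong resolvent limit of Leontovich operators if and only if it has finite propagation speed. This happens exactly when its boundary condition is local, and exactly when the Poynting flux of every field in its domain is a nonnegative measure. If the boundary is connected and a real frequency is fixed, then every m-dissipative boundary condition, local or not, is a weak limit of Leontovich conditions at this frequency. In both results the impedances can be taken smooth, and they can be taken scalar if and only if the condition is reciprocal. The material tensors are only assumed to be bounded and uniformly positive.
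\end{abstract}

\noindent MSC-classes: 35Q61, 47B44, 35F45, 35B27, 78A25

\tableofcontents

\section{Introduction}\label{s:intro}

Let $\Om\subset\RR^3$ be a bounded Lipschitz domain with boundary $\Ga$ and outward unit normal $\n$. An electromagnetic field $u=\{\E,\H\}$ in $\Om$ solves the system
\[
\ep\,\pa_t\E=\nabla\times\H,\qquad \mu\,\pa_t\H=-\nabla\times\E ,
\]
where $\ep$ and $\mu$ are real symmetric $3\times3$ matrix functions, essentially bounded and uniformly positive definite. Let $\Hs$ be the space $L^2(\Om,\CC^3)^2$ with the energy norm $\|u\|^2=\int_\Om(\ep\E\cdot\overline\E+\mu\H\cdot\overline\H)$. The expression
\[
\{\E,\H\}\mapsto\{\ii\ep^{-1}\nabla\times\H,\ -\ii\mu^{-1}\nabla\times\E\}
\]
defines on $\HH_0(\curl,\Om)^2$ a closed symmetric operator $\M$ in $\Hs$, and on $\D:=\HH(\curl,\Om)^2$ its adjoint $\M^*$. The boundary conditions that lead to contraction semigroups $e^{-\ii t\wh\M}$ correspond to the m-dissipative extensions $\wh\M$ of $\M$.

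Eller and Karabash \cite[Theorem 2.1]{EK} described these extensions. Fix a linear homeomorphism $V$ from the space $\LL^2_{\mathrm t}(\Ga)$ of tangential $L^2$-fields onto the trace space $\HH^{-1/2}(\curl_\Ga)$, and let $V^\#$ be its adjoint with respect to the $L^2$-pairing. Then the m-dissipative extensions are exactly the restrictions of $\M^*$ given by
\begin{equation}\label{e:EK}
(I+K)V^{-1}\pi_\top\H+(I-K)V^\#\ga_\top\E=0
\end{equation}
with a contraction $K$ on $\LL^2_{\mathrm t}(\Ga)$. Here $\pi_\top\H$ is the tangential component of $\H$, and $\ga_\top\E=-\n\times\E$. The operator $V$ constructed in \cite{EK} involves fractional powers of the Laplace--Beltrami operator. Therefore \eqref{e:EK} does not show which conditions respect the finiteness of the speed of light. Nor does it show which of them can be produced by a wall obeying a pointwise Leontovich law $\n\times\E=Z(x)\pi_\top\H$.

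The aim of this paper is to answer both questions under the hypotheses of \cite{EK}. We prove that, up to a passage to the limit, one can delete $V$ from \eqref{e:EK} and take for $K$ a field of $2\times2$ matrices. Strong limits give exactly the conditions with finite propagation speed. Weak limits at a prescribed frequency give all the conditions \eqref{e:EK}, provided that $\Ga$ is connected.

The earlier work known to us on Leontovich conditions starts from a given impedance and studies well-posedness. This was done by Kapitonov \cite{Kap} for $C^1$ coefficients, by Lagnese and Leugering \cite{LL} for bounded uniformly positive ones, in \cite{EK} for measurable ones, and recently by Schweizer and Wiedemann \cite{SW} for singular matrix coefficients. Related trace theories are developed in \cite{Sk,SP,CCRT}, and the method of \cite{EK} is applied to acoustic systems in \cite{Kar}. To our knowledge, the m-dissipative conditions that can be reached from Leontovich conditions have not been determined before, even for a ball with $\ep=\mu=I$.

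Several of the ideas that we use come from other settings. Finite speed for local conditions follows from a standard weighted estimate, cf.\ \cite{MM}. A converse for point interactions is due to Kurasov and Posilicano \cite{KP}, and propagation under nonlocal conditions is studied for Dirac operators in \cite{BG}. Camar-Eddine and Seppecher \cite{CS} solved a closure problem for three-dimensional conductivity. Milton and Seppecher \cite{MS} realized all passive symmetric response matrices at one frequency by planar electrical networks. In the design of metasurfaces, Epstein and Eleftheriades \cite{EE} and Kwon and Tretyakov \cite{KT} add auxiliary surface waves to a prescribed field in order to restore the pointwise power balance. Our construction carries out this idea for any finite number of fields at once, on a Lipschitz surface, and with a bound on the added energy. Its algebraic part adapts the method by which Allcock \cite{Al}, Olshanskii and Sapir \cite{OS}, and Young \cite{Yo} fill loops in Heisenberg groups and in central products of nilpotent groups.

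\medskip
\textbf{Notation and terminology.}
An operator $T$ is \emph{dissipative} if $\im(Tu|u)\le0$ on $\dom T$. It is \emph{m-dissipative} if, in addition, the open upper half-plane lies in its resolvent set. Every dissipative extension of $\M$ is a restriction of $\M^*$ and is contained in an m-dissipative one, and an m-dissipative operator has no proper dissipative extensions (see \cite[Section 6.2]{EK}). The space $\D$ carries the graph norm of $\M^*$, and $\dist$ between fields refers to this norm. The dot product is bilinear. For $u=\{\E,\H\}\in\D$ we put
\[
h_u:=\pi_\top\H,\qquad j_u:=-\ga_\top\E=\n\times\E,\qquad \C u:=\{\overline\E,-\overline\H\}.
\]
The conjugation $\C$ commutes with $\M^*$. The components of $\Ga$ are denoted by $\Ga_\al$ and their indicators by $1_\al$. We fix $\chi_\al\in C^\infty(\RR^3)$ equal to $1$ near $\Ga_\al$ and to $0$ near $\Ga\setminus\Ga_\al$. The norm in $\Lip(\Ga)$ is the sum of the supremum norm and the Lipschitz constant, and $\|\cdot\|_*$ is the dual norm. Measures are finite Borel measures.

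\section{Main results and methods}\label{s:main}

\subsection{Main results on limits of Leontovich operators}

\begin{defn}
An \emph{impedance} is a bounded measurable field $Z(x)$ of linear operators in the complexified tangent planes of $\Ga$ such that $\re Z:=(Z+Z^*)/2\ge cI$ a.e.\ for some $c>0$. It is \emph{scalar} if $Z=zI$. It is \emph{smooth} if it is the compression to the tangent planes of a $C^\infty$ matrix function on $\RR^3$; for a smooth scalar impedance we require $z\in C^\infty(\RR^3)$. The \emph{Leontovich operator} $\Lc_Z$ is the restriction of $\M^*$ to the fields $u$ with $h_u,j_u\in L^2$ and $j_u=Zh_u$ a.e.
\end{defn}

All these operators are m-dissipative \cite[Corollary 7.7]{EK}. The condition $j_u=Zh_u$ is \eqref{e:EK} with $V$ deleted and $K(x)=(Z(x)-I)(Z(x)+I)^{-1}$.

For $u=\{\E,\H\}$ and $v=\{\E',\H'\}$ in $\D$, the \emph{Poynting flux} is the functional
\[
P(u,v)[\chi]:=\int_\Om\Div\bigl(\chi\,S(u,v)\bigr),\qquad S(u,v):=\E\times\overline{\H'}+\overline{\E'}\times\H,\qquad \chi\in\Lip(\overline\Om).
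\]
It depends only on the restriction of $\chi$ to $\Ga$, see Section \ref{s:flux}. An extension $\wh\M\subseteq\M^*$ of $\M$ is dissipative exactly when the total flux $P(u,u)[1]$ is nonnegative on its domain.

\begin{defn}
An m-dissipative extension $\wh\M$ of $\M$ is
\begin{itemize}
\item \emph{local} if $\chi u\in\dom\wh\M$ for all $u\in\dom\wh\M$ and $\chi\in\Lip(\overline\Om)$;
\item \emph{separated} if this holds for the functions $\chi=\chi_\al$ (which is automatic for connected $\Ga$);
\item \emph{reciprocal} if $P(u,\C v)[1]=0$ for all $u,v\in\dom\wh\M$, that is, if $\C\wh\M\C\subseteq\wh\M^*$.
\end{itemize}
It has \emph{propagation speed at most $c$} if, for all $u\in\Hs$ and $t>0$, the field $e^{-\ii t\wh\M}u$ vanishes a.e.\ at Euclidean distance greater than $ct$ from $\supp u$.
\end{defn}

For fields with $L^2$-traces, reciprocity is the Lorentz identity $\int_\Ga j_u\cdot h_v=\int_\Ga j_v\cdot h_u$.

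\begin{thm}\label{t:strong}
For an m-dissipative extension $\wh\M$ of $\M$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\wh\M$ has finite propagation speed.
\item[(ii)] $\wh\M$ is local.
\item[(iii)] $P(u,u)$ is a nonnegative measure on $\Ga$ for every $u\in\dom\wh\M$.
\item[(iv)] There are impedances $Z_n$ such that $(\Lc_{Z_n}-\lambda)^{-1}\to(\wh\M-\lambda)^{-1}$ strongly for $\im\lambda>0$.
\end{itemize}
In this case the speed is at most $c_0:=(\|\ep^{-1}\|_\infty\|\mu^{-1}\|_\infty)^{1/2}$, and the $Z_n$ can be chosen smooth. They can be chosen scalar if and only if $\wh\M$ is reciprocal, and then they can be chosen smooth and scalar.
\end{thm}

The substantial implication is (iii)$\Rightarrow$(iv), proved in Section \ref{s:proofs}. The passage to the limit in (iv) cannot be avoided: by Example \ref{ex:cantor}, a local condition need not be the closure of any condition imposed on $L^2$-traces.

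The nonlocal conditions are reached if one looks at a single frequency.

\begin{defn}\label{d:limit}
Let $\ka\in\RR$ and let $Z_n$ be impedances. The \emph{$\ka$-limit} of the sequence $\Lc_{Z_n}$ is the restriction of $\M^*$ to the set of those $u\in\D$ for which there are $u_n\in\dom\Lc_{Z_n}$ with
\begin{equation}\label{e:limit}
u_n\wto u\ \text{ weakly in }\Hs,\qquad (\Lc_{Z_n}-\ka)u_n\to(\M^*-\ka)u\ \text{ strongly in }\Hs .
\end{equation}
\end{defn}

Thus the time-harmonic fields $u_n$ have bounded energy, and their sources converge in norm.

\begin{thm}\label{t:weak}
Let $\ka\in\RR$.
\begin{itemize}
\item[(a)] If $\Ga$ is connected, then an extension of $\M$ is m-dissipative if and only if it is a maximal element, with respect to inclusion, of the family of all $\ka$-limits. In particular, every condition \eqref{e:EK} defines a $\ka$-limit.
\item[(b)] For arbitrary $\Ga$, an m-dissipative extension is a $\ka$-limit if and only if it is separated.
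\end{itemize}
In both cases the impedances can be chosen smooth. They can be chosen scalar if and only if the extension is reciprocal, and then they can be chosen smooth and scalar.
\end{thm}

For a fixed source this gives the following limiting absorption statement.

\begin{cor}\label{c:lap}
Let an m-dissipative operator $\wh\M$ be the $\ka$-limit of $\Lc_{Z_n}$, and let $\ka$ belong to its resolvent set. Then, for all $f\in\Hs$ and $\Om'\Subset\Om$,
\[
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \bigl\|(\Lc_{Z_n}-\ka-\ii\eta)^{-1}f-(\wh\M-\ka)^{-1}f\bigr\|_{L^2(\Om')}=0 .
\]
\end{cor}

These two results are also proved in Section \ref{s:proofs}.

\subsection{Redistribution of the flux and other tools}

To prove (iii)$\Rightarrow$(iv), we have to move finitely many fields from $\dom\wh\M$ slightly, so that all of them satisfy one Leontovich condition. In Section \ref{s:pointwise} we show that this is possible if the fields have $L^2$-traces and their flux matrix is nonnegative at almost every point. Smoothing the traces does not achieve this, because the flux is quadratic and its sign is lost.

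After smoothing, the flux is nevertheless close to a nonnegative matrix measure in the norm $\|\cdot\|_*$. This norm measures the cost of transporting the defect along $\Ga$. In Section \ref{s:cells} we carry the defect across the edges of a fine triangulation by adding gradient fields, whose energy is bounded by the transport cost. The total flux through each triangle then has the right sign. The algebraic lemma of Section \ref{s:filling} makes the sign right at almost every point of the triangle. It gives no estimates, and none are needed, since we apply it in a very small core of the triangle, which is negligible in the $H^{1/2}$-norm.

For Theorem \ref{t:weak}, the flux has to be transported over a long distance. The added energy is then bounded but not small. It concentrates near $\Ga$ and disappears in the weak limit.

\section{Poynting flux, locality, and propagation speed}\label{s:flux}

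We use the following facts on traces from \cite{BCS,Mi,BBCD}; they are collected in \cite[Sections 3.1 and 4]{EK}. Put $X:=\HH^{-1/2}(\curl_\Ga)$.

\begin{itemize}
\item[(T1)] Fields that are smooth in $\overline\Om$ are dense in $\D$. The map $u\mapsto\{\pi_\top\E,\pi_\top\H\}$ is bounded from $\D$ onto $X^2$, and its kernel is $\dom\M$. The space $X$ is the direct sum of the trace spaces of the components $\Ga_\al$. The boundary form $(\M^*u|v)-(u|\M^*v)$ identifies $X^2$ with its dual.
\item[(T2)] $H^1$-fields are dense in the space of $\HH(\curl,\Om)$-fields with $L^2$ tangential trace, equipped with its natural norm.
\item[(T3)] The surface gradient is bounded from $H^{1/2}(\Ga)$ to $X$. The space $Y$ of tangential $L^2$-fields with $\curl_\Ga$ in $L^2$ is compactly embedded in $X$.
\end{itemize}
The compactness in (T3) follows from the definition of the norm of $X$ and from the compactness of $H^{1/2}(\Ga)\hookrightarrow L^2(\Ga)$.

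For smooth fields, $P(u,v)[\chi]=\int_\Ga\chi\,\n\cdot S(u,v)$. By density, $P(u,v)$ is a functional on $\Lip(\Ga)$ for all $u,v\in\D$, and $\|P(u,v)\|_*\le C\|u\|_\D\|v\|_\D$. Expanding the divergence gives, for every $\ka\in\RR$,
\begin{equation}\label{e:green}
P(u,v)[\chi]=\int_\Om\nabla\chi\cdot S(u,v)+\ii\bigl(\chi(\M^*-\ka)u\big|v\bigr)-\ii\bigl(\chi u\big|(\M^*-\ka)v\bigr).
\end{equation}
In particular, $P(u,u)[1]=-2\im(\M^*u|u)$. Since $P(u,v)[\chi]=P(\chi u,v)[1]$, the flux depends only on the traces of $u$ and $v$. If these are in $L^2$, then (T2) shows that $P(u,v)$ and $P(u,\C v)$ are measures with the respective densities
\begin{equation}\label{e:density}
j_u\cdot\overline{h_v}+h_u\cdot\overline{j_v}\qquad\text{and}\qquad h_u\cdot j_v-j_u\cdot h_v .
\end{equation}

\begin{lem}\label{l:compact}
If $u\in\D$ and $v_n\wto0$ in $\D$, then $\|P(u,v_n)\|_*\to0$.
\end{lem}
\begin{proof}
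We may assume that $u$ is smooth. When $\chi$ runs through the unit ball of $\Lip(\Ga)$, the traces of $\chi u$ form a bounded subset of $Y^2$, which is relatively compact in $X^2$. The functionals $P(\cdot,v_n)[1]$ tend to zero uniformly on such a set.
\end{proof}

\begin{prop}\label{p:speed}
In Theorem \ref{t:strong}, one has (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii). Each of (ii) and (iv) implies that the speed is at most $c_0$.
\end{prop}
\begin{proof}
Put $U(t):=e^{-\ii t\wh\M}$.

(i)$\Rightarrow$(ii). Let the speed be at most $c>0$. Fix $t>0$ and a coordinate $x_k$. Let $\Pi_l$ be the multiplication by the indicator of the slab $lct\le x_k<(l+1)ct$, and put $N:=\sum_ll\,\Pi_l$. Since $\Pi_{l'}U(t)\Pi_l=0$ for $|l-l'|\ge2$,
\[
[N,U(t)]=\sum_l\Pi_{l+1}U(t)\Pi_l-\sum_l\Pi_{l-1}U(t)\Pi_l ,
\]
and both sums are contractions. As $\|x_k-ctN\|\le ct$, we get $\|[x_k,U(t)]\|\le4ct$. Hence $\|U(t)x_ku-x_ku\|=O(t)$ for $u\in\dom\wh\M$. In a Hilbert space this implies that $x_ku$ is in the domain of the generator. So $\dom\wh\M$ is invariant under multiplication by polynomials. A Lipschitz function on $\overline\Om$ is a uniform limit of polynomials with uniformly bounded gradients, and $\dom\wh\M$ is weakly closed in $\D$. This gives (ii).

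(ii)$\Rightarrow$(iii). If $\chi\in\Lip(\overline\Om)$ is strictly positive, then $P(u,u)[\chi]=P(\sqrt\chi\,u,\sqrt\chi\,u)[1]\ge0$. A positive functional on $\Lip(\Ga)$ is a measure.

Assume (ii), and let $\chi$ be real and Lipschitz. The commutator $[\M^*,\chi]$ is a multiplication operator of norm at most $c_0\|\nabla\chi\|_\infty$. Let $u(t)=U(t)u_0$ with $u_0\in\dom\wh\M$. Dissipativity applied to $e^\chi u(t)$ gives
\[
\frac{d}{dt}\|e^\chi u\|^2=2\im(e^\chi\wh\M u|e^\chi u)\le2c_0\|\nabla\chi\|_\infty\|e^\chi u\|^2 .
\]
By density, $\|e^\chi U(t)u_0\|\le e^{c_0t\|\nabla\chi\|_\infty}\|e^\chi u_0\|$ for all $u_0\in\Hs$. Taking $\chi=s\dist(\cdot,\supp u_0)$ and letting $s\to+\infty$, we see that the speed is at most $c_0$.

Leontovich operators are local, so this bound applies to them. Under (iv) their semigroups converge strongly to $U(t)$ by the Trotter--Kato theorem, and the bound passes to the limit.
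\end{proof}

\section{Pointwise passive fields and scalar impedances}\label{s:pointwise}

\begin{lem}\label{l:residual}
Let $Z$ be an impedance, let $u\in\D$ have $L^2$-traces, and put $r:=j_u-Zh_u$. Then
\[
\dist(u,\dom\Lc_Z)^2\le\frac12\int_\Ga(\re Z)^{-1}r\cdot\overline r .
\]
\end{lem}
\begin{proof}
The field $w:=u-(\Lc_Z-\ii)^{-1}(\M^*-\ii)u$ satisfies $\M^*w=\ii w$ and $j_w=Zh_w+r$. Hence
\[
\|w\|_\D^2=2\|w\|^2=-P(w,w)[1]=-2\re\int_\Ga(Zh_w+r)\cdot\overline{h_w}.
\]
It remains to complete the square.
\end{proof}

We say that a class of impedances \emph{attains} a tuple $(w_1,\dots,w_p)\in\D^p$ if the infimum of $\max_k\dist(w_k,\dom\Lc_Z)$ over $Z$ in this class is zero. The tuples attained by a given class form a closed set.

\begin{prop}\label{p:pointwise}
Let $w_1,\dots,w_p\in\D$ have $L^2$-traces, and let the matrix measure $(P(w_k,w_l))_{k,l}$ be nonnegative. Then smooth impedances attain this tuple. If also $P(w_k,\C w_l)=0$ for all $k,l$, then smooth scalar impedances attain it.
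\end{prop}
\begin{proof}
We call the second situation the reciprocal case. Transposes are taken in real orthonormal frames.

\emph{Step 1: measurable impedances.} Let $A(x)$ and $B(x)$ be the $2\times p$ matrices with the columns $h_{w_k}+j_{w_k}$ and $h_{w_k}-j_{w_k}$, respectively. By \eqref{e:density}, for a.e.\ $x$ we have $|B\zeta|\le|A\zeta|$ for all $\zeta\in\CC^p$. So $B=GA$ with a contraction $G(x)$.

In the reciprocal case $A^TB$ is symmetric, and $G$ can be taken symmetric. This is automatic if $A$ has rank two, and we take $G=0$ if $A=0$. If $A$ has rank one, we need $Ga=b$ for given vectors with $|b|\le|a|=1$. Choose a unitary matrix $U$ with first column $a$ such that $U^Tb=(\beta_1,\beta_2)^T$ has $\beta_2\ge0$. Then
\[
G:=\overline U\begin{pmatrix}\beta_1&\beta_2\\ \beta_2&-\overline{\beta_1}\end{pmatrix}U^*
\]
is symmetric, has norm $|b|$, and maps $a$ to $b$. All these choices can be made measurably in $x$.

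For $0<t<1$ put $Z_t:=(I+tG)^{-1}(I-tG)$. This is an impedance, because
\[
\re Z_t=(I+tG)^{-1}(I-t^2GG^*)(I+tG^*)^{-1}.
\]
If $h,j$ are the traces of $w_k$, then $r=j-Z_th$ satisfies $(I+tG)r=-(1-t)G(h+j)$. Therefore
\[
(\re Z_t)^{-1}r\cdot\overline r\le(1-t^2)^{-1}|(I+tG)r|^2\le(1-t)|h+j|^2 .
\]
By Lemma \ref{l:residual}, the impedances $Z_t$ attain the tuple. Hence it suffices to treat tuples that lie in $\dom\Lc_Z$ for some impedance $Z$, with $Z=Z^T$ in the reciprocal case.

\emph{Step 2: approximation of the coefficient.} Suppose that $Z_n\to Z$ a.e., with uniform bounds on $Z_n$ and $(\re Z_n)^{-1}$. By Lemma \ref{l:residual} and dominated convergence, the $Z_n$ attain every tuple from $\dom\Lc_Z$. Extend $Z$ by the identity in the normal direction, and glue its local averages by fine smooth partitions of unity. A subsequence of the resulting smooth impedances has the stated properties. This proves the first assertion. Averaging a scalar coefficient in the same way reduces the second assertion to measurable scalar impedances.

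Let $\G_q$ be the class of impedances
\[
zI+\sum_{l=1}^qc_l\,\tau_l\tau_l^T,\qquad \tau_l=\n\times\xi_l ,
\]
where $zI$ is a scalar impedance, $c_l\in L^\infty(\Ga)$, $\re c_l\ge0$, and the vectors $\xi_l\in\RR^3$ are constant. A symmetric impedance can be written as $cI+\n_\times B\,\n_\times^T$, where $c>0$, $\n_\times\xi=\n\times\xi$, and $B(x)$ is a bounded symmetric $3\times3$ matrix with $\re B\ge0$. Approximate $B$ uniformly by such matrix functions with finitely many values, and diagonalize the real and the imaginary part of each value. This shows that $Z$ is a uniform limit of elements of $\bigcup_q\G_q$. It remains to prove that $\G_{q-1}$ attains every tuple from $\dom\Lc_Z$ with $Z\in\G_q$.

\emph{Step 3: lamination} (cf.\ \cite[Chapter 9]{Mil}). Write $Z=Z'+c\,\tau\tau^T$ with $Z'\in\G_{q-1}$ and $\tau=\n\times\xi$. Put $\g:=\nabla_\Ga(\xi\cdot x)$, so that $\tau=\n\times\g$. For $0<\theta<1$, let $\si$ be the $1$-periodic extension of the indicator of $[0,\theta)\subset[0,1)$. Define
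\[
\si_N(x):=\si(N\xi\cdot x+s_N),\qquad Z_N:=(1-\si_N)Z'+\si_N\bigl(1+c|\tau|^2/\theta\bigr)I\in\G_{q-1}.
\]
By averaging over the shift, we choose $s_N$ so that $\sum_k\int_\Ga\si_N|h_{w_k}|^2\le\theta\sum_k\int_\Ga|h_{w_k}|^2$. The lower bound of $\re Z_N$ does not depend on $N$ and $\theta$, and $|Z_N|\le C/\theta$.

Let $w$ be one of the fields, with traces $h$ and $j=Zh$. Put $a:=c\,\tau\cdot h$, and let $b\g$ be the orthogonal projection of $h$ onto $\CC\g$. Then $j=Z'h+a\tau$ and $c|\tau|^2(h-b\g)=a\tau$. For
\[
j_N:=j+\theta^{-1}(\si_N-\theta)a\tau,\qquad h_N:=h-(\si_N-\theta)b\g ,
\]
a direct computation gives
\[
j_N-Z_Nh_N=\begin{cases}-\theta Z'b\g&\text{where }\si_N=0,\\ Z'h-h_N-c|\tau|^2b\g&\text{where }\si_N=1.\end{cases}
\]
Thus $|j_N-Z_Nh_N|\le C(\theta+\si_N)|h|$, and $\|j_N-Z_Nh_N\|_{L^2}^2\le C\theta$.

Choose Lipschitz functions $a',b'$ with $\|(a-a')\tau\|_{L^2}+\|(b-b')\g\|_{L^2}<\theta^3$. Let $R$ be a periodic primitive of $\si-\theta$, and define on $\Ga$
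\[
\phi_N:=(N\theta)^{-1}a'R(N\xi\cdot x+s_N),\qquad \psi_N:=-N^{-1}b'R(N\xi\cdot x+s_N).
\]
For fixed $\theta$, these functions are bounded in $H^1(\Ga)$ and tend to zero in $L^2(\Ga)$, hence also in $H^{1/2}(\Ga)$. Extend them harmonically to $\Om$. Then $w+\{\nabla\phi_N,\nabla\psi_N\}\to w$ in $\D$. For large $N$, the traces of these fields differ from $j_N$ and $h_N$ by $O(\theta^2)$ in $L^2$. Lemma \ref{l:residual} now gives $\limsup_N\dist(w,\dom\Lc_{Z_N})^2\le C\theta$. Since $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Real fields and the filling of loops}\label{s:filling}

\subsection{The flux as a matrix-valued area form}

A field $u$ is called \emph{real} if $\C u=u$, that is, if $u=\{\E,\ii\H_0\}$ with real-valued $\E$ and $\H_0$. The space $\D$ is the complexification of the real Hilbert space of such fields. For real fields $u$ and $u'$ we put
\begin{equation}\label{e:om}
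\om(u,u')[\chi]:=\ii P(u,u')[\chi]=\int_\Om\Div\bigl(\chi(\E\times\H_0'-\E'\times\H_0)\bigr).
\end{equation}
This form is real and antisymmetric.

We identify tangential fields with $1$-forms on $\Ga$. The trace of a real field is recorded as the pair $(F^+,F^-)$ of the tangential parts of $(\E\pm\H_0)/\sqrt2$. Let $\X$ be the real Hilbert space of these pairs. Then $\om$ is defined on $\X$, and on $L^2$-traces it is the $2$-form $F^+\wedge F'^+-F^-\wedge F'^-$.

Fix $m$. Let $\Lambda$ be the space of real antisymmetric $m\times m$ matrices, and let $\V:=\RR^m\oplus\RR^m$. Define $\varpi:\V\times\V\to\Lambda$ by
\[
\varpi\bigl((a,b),(a',b')\bigr):=a\wedge a'-b\wedge b',\qquad a\wedge a':=aa'^T-a'a^T .
\]
A tuple $F=(F_1,\dots,F_m)\in\X^m$ is a $\V$-valued $1$-form, and its flux matrix $\om(F):=(\om(F_k,F_l))_{k,l}$ is a $\Lambda$-valued functional. If $F\in L^2$, then in positively oriented bi-Lipschitz coordinates
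\begin{equation}\label{e:pullback}
\om(F)=\varpi\bigl(F(\pa_1),F(\pa_2)\bigr)\,dy_1\,dy_2 .
\end{equation}

Given $w_1,\dots,w_p\in\D$, write $w_k=u_k+\ii u_{p+k}$ with real fields $u_1,\dots,u_{2p}$. Let $F$ be the tuple of their traces, so that $m=2p$. With the $p\times2p$ matrix $L:=(I\ \ \ii I)$,
\begin{equation}\label{e:L}
\bigl(P(w_k,w_l)\bigr)_{k,l}=-\ii L\om(F)L^*,\qquad \bigl(P(w_k,\C w_l)\bigr)_{k,l}=-\ii L\om(F)L^T .
\end{equation}
The map $A\mapsto\{-\ii LAL^*,-\ii LAL^T\}$ is injective on $\Lambda$, because the rows of $L$ and $\overline L$ form a basis of $\CC^{2p}$. By a dimension count, it is a real-linear bijection onto the pairs consisting of a Hermitian matrix and a complex antisymmetric matrix. The hypotheses of Proposition \ref{p:pointwise} correspond to the cones
\[
\K_{\mathrm{pas}}:=\{A\in\Lambda:\ -\ii LAL^*\ge0\},\qquad \K_{\mathrm{rec}}:=\{A\in\K_{\mathrm{pas}}:\ LAL^T=0\}.
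\]

\begin{defn}
A closed convex cone $\K\subseteq\Lambda$ is \emph{elementary} if each of its elements is a finite sum of matrices $\varpi(\xi,\xi')$ that themselves belong to $\K$.
\end{defn}

For $m=2$, the two closed half-lines of $\Lambda\cong\RR$ are elementary.

\begin{lem}\label{l:cones}
The cones $\K_{\mathrm{pas}}$ and $\K_{\mathrm{rec}}$ are elementary.
\end{lem}
\begin{proof}
The map $L:\RR^{2p}\to\CC^p$ is bijective. If $La=\zeta$ and $La'=\zeta'$, then
\[
L(a\wedge a')L^*=\zeta\zeta'^*-\zeta'\zeta^*,\qquad L(a\wedge a')L^T=\zeta\zeta'^T-\zeta'\zeta^T .
\]
Take $\zeta'=-\ii\zeta$ and $A=\varpi((a,0),(a',0))$. Then $-\ii LAL^*=2\zeta\zeta^*$ and $LAL^T=0$. Sums of such matrices exhaust $\K_{\mathrm{rec}}$.

Now let $\zeta,\zeta'$ be arbitrary, $Lb=\ii\zeta$, $Lb'=\ii\zeta'$, and $A=\varpi((a,b),(a',b'))$. Then $LAL^*=0$ and $LAL^T=2(\zeta\zeta'^T-\zeta'\zeta^T)$. Sums of matrices of both types exhaust $\K_{\mathrm{pas}}$.
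\end{proof}

\subsection{Filling of polygonal loops}

The \emph{area} of a Lipschitz loop $\ga$ in $\V$ is $\A(\ga):=\frac12\oint\varpi(\ga,d\ga)\in\Lambda$. It is translation invariant. By Stokes' formula, $\A(\ga)=\int\varpi(\pa_1\Psi,\pa_2\Psi)$ for every Lipschitz disc $\Psi$ bounded by $\ga$. The next lemma is modelled on the arguments of \cite{Al,OS,Yo}, in which a loop is passed between two commuting factors.

\begin{lem}\label{l:fill}
Let $\K$ be an elementary cone, and let $T\subset\RR^2$ be a triangle with barycenter $0$. Let $\ga:\pa T\to\V$ be continuous and piecewise affine, with $\A(\ga)\in\K$. Then $\ga$ has a Lipschitz extension $\Psi:T\to\V$ such that $\varpi(\pa_1\Psi,\pa_2\Psi)\in\K$ a.e.
\end{lem}
\begin{proof}
\emph{Step 1: a group of paths.} Call two polygonal paths starting at $0\in\V$ equivalent if they are joined by a Lipschitz homotopy $\Psi$ with fixed endpoints such that $\varpi(\pa_1\Psi,\pa_2\Psi)=0$ a.e. Homotopies of rank at most one are allowed, and the condition is translation invariant. Hence the equivalence classes form a group, in which the product is concatenation after a translation of the second path. It is generated by the segments $[\xi]$, $\xi\in\V$, and
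\begin{equation}\label{e:rel}
[\xi][\xi']=[\xi+\xi']=[\xi'][\xi]\qquad\text{whenever }\varpi(\xi,\xi')=0 .
\end{equation}
Put $x_a:=[(a,0)]$ and $y_a:=[(0,a)]$. By \eqref{e:rel}, every $x_a$ commutes with every $y_b$, and $[(a,b)]=x_ay_b$. Consider the loops
\[
t(a,b):=x_ax_bx_{a+b}^{-1},\qquad t'(a,b):=y_ay_by_{a+b}^{-1},\qquad c(a,b):=x_ax_bx_a^{-1}x_b^{-1}=t(a,b)\,t(b,a)^{-1}.
\]
The form $\varpi$ vanishes on each of the subspaces $\{(a,a)\}$ and $\{(-a,a)\}$. So \eqref{e:rel} gives
\begin{equation}\label{e:tt}
t(a,b)=t'(a,b)^{-1}=t(-a,-b).
\end{equation}
Thus $t(a,b)$ is both a word in the $x$'s and a word in the $y$'s, and is therefore central.

\emph{Step 2: loops of equal area are equivalent.} The commutators $c(a,b)$ are central, and hence additive in each argument. By \eqref{e:rel}, $c(a,sa)=1$ for $s\in\RR$. Expanding $c(a+b,s(a+b))=1$, we obtain $c(sa,b)=c(a,sb)$. Consequently there is a homomorphism $\wt c$ from the additive group $\Lambda$ to the center such that $\wt c(a\wedge b)=c(a,b)$. The area is well defined and additive on classes of loops, so $\A(\wt c(A))=A$.

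Inverting $x_bx_a=t(b,a)x_{a+b}$ gives $t(-a,-b)=t(b,a)^{-1}$. Together with \eqref{e:tt}, this yields $c(a,b)=t(a,b)^2$. Therefore
\[
x_{2a}x_{2b}=c(a,b)(x_ax_b)^2=c(a,b)\,t(a,b)^2x_{2a+2b}=c(a,b)^2x_{2a+2b}.
\]
So all the loops $t$ and $t'$ lie in the range of $\wt c$. It follows that every element of the group has the form $x_ay_b\,\wt c(A)$. For a loop, $a=b=0$ and $A$ is its area. This proves the claim of Step 2.

\emph{Step 3: the extension.} After a translation, $\ga$ is based at $0$. Write $\A(\ga)=\sum_k\varpi(\xi_k,\xi_k')$ with all terms in $\K$. Let $\ga_1$ be the concatenation of the boundaries of the parallelograms with vertices $0,\xi_k,\xi_k+\xi_k',\xi_k'$, parametrized by $\pa T$. By Step 2, $\ga_1$ is equivalent to $\ga$.

Write the points of $T$ as $r\hat y$ with $\hat y\in\pa T$ and $0\le r\le1$. For $r\ge1/2$, define $\Psi$ by the homotopy from $\ga_1$ to $\ga$. For $r\le1/2$, put $\Psi(r\hat y):=2r\ga_1(\hat y)$. In the first region $\varpi(\pa_1\Psi,\pa_2\Psi)=0$. In the second it is a nonnegative multiple of $\varpi(\ga_1,\dot\ga_1)$, and hence of one of the matrices $\varpi(\xi_k,\xi_k')$.
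\end{proof}

\section{Redistribution of the flux along the boundary}\label{s:cells}

The Lipschitz surface $\Ga$ has a smooth transversal vector field. Projections along its flow lines onto smooth local cross-sections are bi-Lipschitz charts with smooth transition maps (cf.\ \cite{Wh}). Triangulating the resulting smooth surface, we identify $\Ga$, by an orientation preserving bi-Lipschitz map, with a finite simplicial surface made of unit equilateral triangles. This changes the norms of $\Lip(\Ga)$, $L^2(\Ga)$, $H^{1/2}(\Ga)$, and $Y$ to equivalent ones.

For $\de=2^{-n}$, subdivide the surface into equilateral triangles $T$ of side $\de$. In each $T$ we use positively oriented Euclidean coordinates $y$ centered at the barycenter. We write $y=r\hat y$ with $\hat y\in\pa T$, and put $\vartheta:=y_1dy_2-y_2dy_1$.

A \emph{Whitney form} is a $1$-form whose tangential components are continuous across the edges of one of these meshes, and which on each triangle equals
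\begin{equation}\label{e:whitney}
d\ell_T+b_T\vartheta\qquad\text{with a linear function $\ell_T$ and a constant $b_T$.}
\end{equation}
It belongs to $Y$ and is determined by its edge integrals, which can be prescribed freely. It remains a Whitney form on every finer mesh, with $|d\ell_T|+|b_T|$ bounded independently of $\de$. A \emph{Whitney trace} is a pair of real Whitney forms.

\begin{lem}\label{l:total}
Let $F^n\in\X^m$, and let $A^n_\al\in\Lambda$ satisfy $\om(F^n)[1_\al]-A_\al^n\to0$ for each $\al$. Then there are tuples $\wt F^n$ of Whitney traces such that $\|\wt F^n-F^n\|\to0$ and $\om(\wt F^n)[1_\al]=A^n_\al$ for all $\al$ and $n$.
\end{lem}
\begin{proof}
We first check that Whitney traces are dense. The trace of a smooth field is a sum of forms $f\,dg$ with Lipschitz $f$ and $g$. Let $f_\de,g_\de$ be the piecewise linear interpolants. The Whitney form with the same edge integrals as $f_\de\,dg_\de$ differs from it by $O(\de)$ and has the same exterior derivative. These Whitney forms are bounded in $Y$ and converge to $f\,dg$ weakly in $L^2$. By (T3) they converge in $X$. So we may assume that each $F^n$ consists of Whitney traces.

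On the infinite-dimensional space $\X_\al$ of traces supported in $\Ga_\al$, we have $\om(f,g)[1_\al]=(Jf|g)_\X$ with a boundedly invertible operator $J$, by (T1). Let $N\subset\X_\al$ be the subspace of vectors that are $\om[1_\al]$-orthogonal to all members of the tuple. It is closed and has finite codimension. Take a unit vector $f\in N\cap J^{-1}N$ and put $g:=Jf/\|Jf\|^2$. A dense subspace meets $N$ in a dense subspace of $N$. Hence we can replace $f,g$ by Whitney traces in $N$ with $\om(f,g)[1_\al]=1$ and with norms bounded independently of the tuple.

For $k<l$, add $sf$ to the $k$-th and $tg$ to the $l$-th member of the tuple. This changes the $(k,l)$ entry of the total flux through $\Ga_\al$ by $st$, and changes no other entry above the diagonal on any component. Taking $|s|=|t|$, we correct the finitely many entries one after another. The cost of each correction is at most a constant times the square root of the defect.
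\end{proof}

The following lemma is the central step of the paper.

\begin{lem}\label{l:cells}
Let $F$ be an $m$-tuple of Whitney traces. Let $\nu$ be a $\Lambda$-valued measure on $\Ga$ with $\nu(\Ga_\al)=\om(F)[1_\al]$ for all $\al$. Assume that
\begin{itemize}
\item[(a)] $\nu$ takes values in an elementary cone $\K$, or
\item[(b)] $m=2$ and $F=0$.
\end{itemize}
Then there are tuples $F_\de=F+d\Phi_\de+R_\de$, with Lipschitz maps $\Phi_\de:\Ga\to\V$, such that as $\de\to0$
\begin{equation}\label{e:cost}
\|R_\de\|_Y\to0,\qquad \|\Phi_\de\|_{L^2}\to0,\qquad \limsup\|\Phi_\de\|^2_{H^{1/2}}\le C\|\nu-\om(F)\|_* ,
\end{equation}
where $C$ depends only on $\Ga$ and $m$. In case (a), the density of $\om(F_\de)$ belongs to $\K$ a.e. In case (b), $R_\de=0$ and $\|\om(F_\de)-\nu\|_*\to0$.
\end{lem}
\begin{proof}
Take $\de$ so small that $F$ has the form \eqref{e:whitney} on every $T$, now with $\V$-valued $\ell_T$ and $b_T$. Let $|d\ell_T|+|b_T|\le C_F$. Partition $\Ga$ into Borel sets $T^\flat\subseteq T$, each containing the interior of $T$. Put
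\[
\nu_T:=\nu(T^\flat),\qquad q:=\nu-\om(F),\qquad q_T:=q(T^\flat).
\]

\emph{Step 1: a flow across the edges.} We claim that there are matrices $f_e\in\Lambda$, defined on oriented edges and changing sign with the orientation, such that
\begin{equation}\label{e:flow}
\sum_{e\subset\pa T}f_e=q_T,\qquad \de\sum_e|f_e|\le C\|q\|_*+C\de\,|q|(\Ga).
\end{equation}
We treat each matrix entry separately. The sum of the $q_T$ over each component of $\Ga$ is zero, so the equations are solvable. By linear programming duality, the least value of $\de\sum_e|f_e|$ is the maximum of $\sum_Tg_Tq_T$ over real families with $|g_T-g_{T'}|\le\de$ for adjacent triangles. We may assume that $g$ vanishes on one triangle of each component, and then $|g_T|\le C$.

Give each vertex the value $g_T$ of one of the triangles containing it, and let $\chi$ be the piecewise linear interpolant. The degrees of the vertices are bounded. So $\|\chi\|_{\Lip}\le C$, and $|\chi-g_T|\le C\de$ on $T$. Hence $\sum_Tg_Tq_T\le q[\chi]+C\de|q|(\Ga)$, which proves \eqref{e:flow}.

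\emph{Step 2: loops on the edges.} For each edge choose a polygonal loop $\lambda$ in $\RR^m\oplus0$, based at $0$, with area $f_e/2$ and length at most $C|f_e|^{1/2}$. One square in each coordinate plane suffices. Let $\Phi$ run along $e$, at constant speed, first through $\lambda$ and then through the reflected loop $-\lambda$. This defines a continuous map $\Phi$ on the union of the edges. Its restriction to $e$ is a loop with area $f_e$ and mean value zero.

Consider the polygonal loop $\ga_T:=\ell_T+\Phi$ on $\pa T$. The cross term $\oint\varpi(\Phi,d\ell_T)$ in its area vanishes, since $d\ell_T$ is constant on each edge. By \eqref{e:pullback} and $\varpi(b_T,b_T)=0$, the density of $\om(F)$ is affine on $T$. Its value at the barycenter is $\varpi(\pa_1\ell_T,\pa_2\ell_T)$, so $\int_T\om(F)=\A(\ell_T|_{\pa T})$. Therefore
\[
\A(\ga_T)=\int_T\om(F)+\sum_{e\subset\pa T}f_e=\nu_T .
\]

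\emph{Step 3: the interior of a triangle.} Let $\Psi$ be the extension of $\ga_T$ given by Lemma \ref{l:fill}. In case (a) we use the cone $\K$, and in case (b) a half-line containing $\nu_T$. For $0<\rho<1/4$ put
\[
\Psi_T(y):=\begin{cases}\Psi(y/\rho),&r\le\rho,\\ \ga_T(\hat y),&\rho\le r\le1.\end{cases}
\]
Let $\zeta$ be a Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $T$ define
\[
\Phi_\de:=\Psi_T-\ell_T,\qquad R_\de:=\bigl(\zeta(r/\rho)-1\bigr)b_T\vartheta,\qquad\text{so that}\qquad F_\de=d\Psi_T+\zeta(r/\rho)\,b_T\vartheta .
\]
The map $\Phi_\de$ equals $\Phi$ on the edges, and is therefore Lipschitz on $\Ga$. The form $R_\de$ vanishes near the edges. Both $R_\de$ and $dR_\de$ are bounded by $CC_F$ and are supported in a set of area $O(\rho^2)$. Hence $\|R_\de\|_Y\le CC_F\rho$.

For $r>\rho$, both $d\Psi_T$ and $\vartheta$ annihilate the radial direction. So $\om(F_\de)=0$ there by \eqref{e:pullback}. For $r<\rho$, the density of $\om(F_\de)$ lies in the chosen cone. This proves the assertion for case (a). In case (b), the density has constant sign on $T$ and its integral is $\nu_T$. Thus $\|\om(F_\de)-\nu\|_*\le C\de|\nu|(\Ga)$.

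\emph{Step 4: the energy estimate.} Every Lipschitz function $\phi$ on $\Ga$ satisfies
\begin{equation}\label{e:local}
\|\phi\|^2_{H^{1/2}}\le C\sum_T\Bigl(\de^{-1}\|\phi\|^2_{L^2(T)}+\|d\phi\|^2_{L^{4/3}(T)}\Bigr).
\end{equation}
Indeed, fix a small $c>0$ and split the integral $\iint|\phi(x)-\phi(x')|^2|x-x'|^{-3}$. The pairs at distance at least $c\de$ contribute at most $C\de^{-1}\|\phi\|_{L^2}^2$. Every other pair lies in the star of a vertex. The stars have bounded overlap and, up to scaling, finitely many shapes. On each of them we apply the two-dimensional embedding $W^{1,4/3}\hookrightarrow H^{1/2}$, which is scale invariant for the seminorms.

Put $s_T:=C_F\de+\sum_{e\subset\pa T}|f_e|^{1/2}$. For $r\ge\rho$ we have $|\Phi_\de|\le Cs_T$ and $|d\Phi_\de|\le Cs_T/|y|$. So this part of $T$ contributes at most $C\de s_T^2$ to the right-hand side of \eqref{e:local}, uniformly in $\rho$. For fixed $\de$, the core $r\le\rho$ contributes $O(\rho)$, by scaling. Choose $\rho=\rho(\de)\le\de$ so small that all the cores together contribute at most $\de$. Then
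\[
\|\Phi_\de\|_{H^{1/2}}^2+\de^{-1}\|\Phi_\de\|_{L^2}^2\le C\de+C\de\sum_Ts_T^2\le C(1+C_F^2)\de+C\de\sum_e|f_e| .
\]
Now \eqref{e:cost} follows from \eqref{e:flow}.
\end{proof}

\begin{prop}\label{p:approx}
Let $(w_1^n,\dots,w_p^n)$ be a bounded sequence in $\D^p$. Assume that the matrices $(P(w_k^n,w_l^n))_{k,l}$ converge in $\|\cdot\|_*$ to a nonnegative matrix measure. Then there are smooth impedances $Z_n$ with $\dist(w_k^n,\dom\Lc_{Z_n})\to0$ for all $k$. If also $\|P(w_k^n,\C w_l^n)\|_*\to0$ for all $k,l$, then the $Z_n$ can be chosen smooth and scalar.
\end{prop}
\begin{proof}
Let $F^n\in\X^{2p}$ be the associated real tuples. We define $\Lambda$-valued measures $\nu^n$ through the bijection described after \eqref{e:L}. Let $-\ii L\nu^nL^*$ be the given limit measure. Under the additional hypothesis, let $L\nu^nL^T=0$ and $\K=\K_{\mathrm{rec}}$. Otherwise let $\K=\K_{\mathrm{pas}}$, and let $-\ii L\nu^nL^T$ be an antisymmetric matrix measure within $\|\cdot\|_*$-distance $1/n$ of $(P(w_k^n,\C w_l^n))_{k,l}$. Such a measure is obtained by approximating the $w_k^n$ by smooth fields. In both cases $\nu^n$ takes values in $\K$, and $\|\om(F^n)-\nu^n\|_*\to0$.

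By Lemma \ref{l:total}, after a change that tends to zero, $F^n$ consists of Whitney traces and $\om(F^n)[1_\al]=\nu^n(\Ga_\al)$. Since the sequence is bounded, we still have $\|\om(F^n)-\nu^n\|_*\to0$. For each $n$, apply Lemmas \ref{l:cones} and \ref{l:cells}(a) with a sufficiently small $\de=\de_n$. By \eqref{e:cost} and (T3), this second change also tends to zero in $\X^{2p}$.

Lift both changes to real fields by a bounded right inverse of the trace map. We obtain tuples at distance $o(1)$ from $(w_k^n)_k$ that satisfy the hypotheses of Proposition \ref{p:pointwise}. That proposition completes the proof.
\end{proof}

\section{Applications to m-dissipative Maxwell operators}\label{s:proofs}

\subsection{Strong resolvent limits}

\begin{proof}[Proof of Theorem \ref{t:strong}]
Assume (iii), and let $w_1,w_2,\dots$ be dense in $\dom\wh\M$ for the graph norm. By polarization, $(P(w_k,w_l))_{k,l\le p}$ is a nonnegative matrix measure. Proposition \ref{p:approx}, applied to a constant sequence, gives a smooth $Z_p$ with $\dist(w_k,\dom\Lc_{Z_p})<1/p$ for $k\le p$. So every $u\in\dom\wh\M$ is the limit in $\D$ of fields $u_p\in\dom\Lc_{Z_p}$. For $f=(\wh\M-\lambda)u$,
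\[
\|(\Lc_{Z_p}-\lambda)^{-1}f-u_p\|\le(\im\lambda)^{-1}\|(\M^*-\lambda)(u-u_p)\|\to0 .
\]
This proves (iv) with smooth impedances. With Proposition \ref{p:speed}, it gives the equivalence and the bound on the speed.

If $\wh\M$ is local and reciprocal, then $P(u,\C v)[\chi]=P(\chi u,\C v)[1]=0$ for $u,v\in\dom\wh\M$. So Proposition \ref{p:approx} provides smooth scalar $Z_p$. Conversely, scalar Leontovich operators are reciprocal by \eqref{e:density}. Under (iv), $(\Lc_{Z_n}-\ii)^{-1}(\wh\M-\ii)u\to u$ in $\D$, and so reciprocity passes to the limit.
\end{proof}

\subsection{Surface waves and limits at a fixed frequency}

In this subsection $\ka\in\RR$ is fixed, and the constants may depend on $\Om$, $\ep$, $\mu$, and $\ka$.

\begin{lem}\label{l:waves}
Let $\nu$ be a real measure on $\Ga$ with $\nu(\Ga_\al)=0$ for all $\al$. Then there are real fields $v_n,v_n'\wto0$ in $\D$ such that $(\M^*-\ka)v_n\to0$ and $(\M^*-\ka)v_n'\to0$ in $\Hs$, and
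\[
\|\om(v_n,v_n')-\nu\|_*\to0,\qquad \limsup\bigl(\|v_n\|_\D^2+\|v_n'\|_\D^2\bigr)\le C\|\nu\|_* .
\]
\end{lem}
\begin{proof}
Lemma \ref{l:cells}(b) gives pairs of traces that are surface gradients of functions tending to zero weakly in $H^{1/2}(\Ga)$. They are the traces of real fields $g_n=\{\nabla\phi_n,\ii\nabla\psi_n\}$ and $g_n'$, where we extend the potentials by solving $\Div(\ep\nabla\phi_n)=\Div(\mu\nabla\psi_n)=0$, and likewise for $g_n'$. These fields have all the required properties for $\ka=0$.

A divergence-free $L^2$-field with zero flux through every $\Ga_\al$ is the curl of an $H^1$-field \cite[Lemma 3.5]{ABDG}. By the open mapping theorem, this potential can be chosen by a bounded linear operator. The fields $\ep\nabla\phi_n$ and $\mu\nabla\psi_n$ are divergence-free and tend to zero weakly, so their finitely many fluxes tend to zero. Hence there are real-valued $\mathbf A_n,\mathbf B_n\wto0$ in $H^1(\Om)$, with norms at most $C\|g_n\|$, such that
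\[
\nabla\times\mathbf A_n-\ep\nabla\phi_n\to0,\qquad \nabla\times\mathbf B_n-\mu\nabla\psi_n\to0\qquad\text{in }L^2 .
\]
The real fields $k_n:=\{-\mathbf B_n,-\ii\mathbf A_n\}$ satisfy $k_n\to0$ and $\M^*k_n-g_n\to0$ in $\Hs$. Put $v_n:=g_n+\ka k_n$, and define $v_n'$ in the same way. Then
\[
(\M^*-\ka)v_n=\ka(\M^*k_n-g_n)-\ka^2k_n\to0 .
\]
Finally, write \eqref{e:green} for $v_n,v_n'$ with the parameter $\ka$, and for $g_n,g_n'$ with the parameter $0$. Since $S(v_n,v_n')-S(g_n,g_n')\to0$ in $L^1(\Om)$, we get $\|\om(v_n,v_n')-\om(g_n,g_n')\|_*\to0$.
\end{proof}

Fix a point $x_\al$ in each $\Ga_\al$, and let $\de_{x_\al}$ be the Dirac measure at this point. The next lemma moves the flux of all fields to these points, with an energy bound that does not depend on the number of fields.

\begin{lem}\label{l:W}
There are uniformly bounded linear operators $W_n$ in $\D$, commuting with $\C$, such that for all $u,u'\in\D$ one has $W_nu\wto0$ in $\D$, $(\M^*-\ka)W_nu\to0$ in $\Hs$, and
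\[
\Bigl\|P(u+W_nu,\ u'+W_nu')-\sum_\al P(u,u')[1_\al]\,\de_{x_\al}\Bigr\|_*\to0 .
\]
\end{lem}
\begin{proof}
It suffices to construct $W_n$ on real fields and to extend it by linearity. Let $\mathcal E:\Lip(\Ga)\to\Lip(\overline\Om)$ be Whitney's extension operator \cite[Chapter VI]{St}. It is linear and bounded, and on a compact subset of $\Om$ the function $\mathcal E\chi$ depends on finitely many values of $\chi$. Put $\chi^\circ:=\chi-\sum_\al\chi(x_\al)1_\al$.

For a real field $u$, let $U:\Om\to\RR^{12}$ list the components of $\E$, $\H_0$, and their curls. By \eqref{e:om}, there are constant antisymmetric matrices $A_0,\dots,A_3$ such that
\begin{equation}\label{e:circ}
\om(u,u')[\chi]-\sum_\al\om(u,u')[1_\al]\,\chi(x_\al)=\sum_{i=0}^3\int_\Om\pa_i(\mathcal E\chi^\circ)\;U^TA_iU' ,
\end{equation}
where $\pa_0$ is the identity. Replace $U$ and $U'$ by their averages on the dyadic cubes $Q\Subset\Om$ of side $2^{-n}$, and by zero elsewhere. The right-hand side then becomes a functional $\om_n(u,u')$, which converges to \eqref{e:circ} in $\|\cdot\|_*$. It is a finite sum
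\[
\om_n(u,u')=\sum_\si\bigl(a_\si(u)b_\si(u')-b_\si(u)a_\si(u')\bigr)\nu_\si
\]
over the indices $\si=(Q,i,k,l)$ with $k<l$, where
\[
a_\si(u):=|Q|^{-1/2}\!\int_QU_k,\qquad b_\si(u):=|Q|^{-1/2}\!\int_QU_l,\qquad \nu_\si[\chi]:=\frac{(A_i)_{kl}}{|Q|}\int_Q\pa_i(\mathcal E\chi^\circ).
\]
We have $\sum_\si(a_\si(u)^2+b_\si(u)^2)\le C\|u\|_\D^2$. Each $\nu_\si$ is a finitely supported measure with $\nu_\si(\Ga_\al)=0$ and $\|\nu_\si\|_*\le C$.

Fix $n$ and an orthonormal basis of $\D$. Go through the indices $\si$ one at a time, and take a pair $v_\si,v_\si'$ far along the sequence that Lemma \ref{l:waves} provides for $-\nu_\si$. The norms of these fields are bounded by a constant independent of $\si$ and $n$. By weak convergence and Lemma \ref{l:compact}, we can make all of the following arbitrarily small:
\begin{itemize}
\item $\|\om(v_\si,v_\si')+\nu_\si\|_*$, $\|(\M^*-\ka)v_\si\|$, and $\|(\M^*-\ka)v_\si'\|$;
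\item the inner products in $\D$, and the $\|\cdot\|_*$-norms of the fluxes, between fields with different $\si$;
\item the inner products of $v_\si$ and $v_\si'$ with the first $n$ basis vectors.
\end{itemize}
Put $W_nu:=\sum_\si(a_\si(u)v_\si+b_\si(u)v_\si')$. If the listed quantities are small enough, then $\|W_n\|\le C$ by almost orthogonality, $W_nu\wto0$, and $(\M^*-\ka)W_nu\to0$. Since $\om$ is antisymmetric, we also get $\|\om(W_nu,W_nu')+\om_n(u,u')\|_*\to0$. The terms $\om(u,W_nu')$ and $\om(W_nu,u')$ tend to zero by Lemma \ref{l:compact}. The assertion now follows from \eqref{e:circ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weak}]
\emph{Step 1: necessity.} Let $u_n$ and $v_n$ converge to $u$ and $v$ in the sense of \eqref{e:limit}. These sequences are bounded in $\D$, and $\nabla\chi_\al$ vanishes near $\Ga$. By the div-curl lemma, the first term in \eqref{e:green} with $\chi=\chi_\al$ converges. The other two terms pair a strongly and a weakly convergent sequence. Hence
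\[
P(u_n,v_n)[1_\al]\to P(u,v)[1_\al],\qquad P(u_n,\C v_n)[1_\al]\to P(u,\C v)[1_\al].
\]
So $P(u,u)[1_\al]\ge0$ on the domain of any $\ka$-limit $\wh\M$. In particular, $\wh\M$ is a dissipative extension of $\M$. If the impedances are scalar, then also $P(u,\C v)[1]=0$ on $\dom\wh\M$.

Consider the fields $u_0+\sum_\al\chi_\al u_\al$ with $u_0\in\dom\M$ and $u_\al\in\dom\wh\M$. Their total flux is $\sum_\al P(u_\al,u_\al)[1_\al]\ge0$, so they form the domain of a dissipative extension of $\wh\M$. If $\wh\M$ is m-dissipative, it coincides with this extension and is therefore separated.

\emph{Step 2: sufficiency.} Let $\wh\M$ be m-dissipative and separated. On its domain,
\[
P(u,u)[1_\al]=P(\chi_\al u,\chi_\al u)[1]\ge0 ,
\]
and in the reciprocal case $P(u,\C v)[1_\al]=P(\chi_\al u,\C v)[1]=0$. Let $w_1,w_2,\dots$ be an orthonormal basis of $\dom\wh\M$ for the graph norm, and let $\Pi_p$ be the orthogonal projection onto the span of $w_1,\dots,w_p$.

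By Lemma \ref{l:W}, for each $p$ the sequence $(w_k+W_nw_k)_{k\le p}$ satisfies the hypotheses of Proposition \ref{p:approx}. So there are an index $n(p)\ge p$, a smooth impedance $Z_p$ (scalar in the reciprocal case), and a linear map $J_p$ from the range of $\Pi_p$ to $\dom\Lc_{Z_p}$, such that
\[
\|J_pw-w-W_{n(p)}w\|_\D\le\|w\|_\D/p .
\]
For $u\in\dom\wh\M$ put $u_p:=J_p\Pi_pu$. The $W_n$ are uniformly bounded, so $u_p-u-W_{n(p)}u\to0$ in $\D$. Thus \eqref{e:limit} holds. The $\ka$-limit of $\Lc_{Z_p}$ is therefore a dissipative extension of $\wh\M$, and so it equals $\wh\M$. This proves (b) and the statements on the choice of impedances.

\emph{Step 3: connected boundary.} By (b), every m-dissipative extension is a $\ka$-limit. It is maximal among them because all $\ka$-limits are dissipative. Conversely, a maximal $\ka$-limit is contained in an m-dissipative extension. The latter is a $\ka$-limit too, and so the two coincide.
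\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lap}]
Let $u=(\wh\M-\ka)^{-1}f$, take $u_n$ as in \eqref{e:limit}, and put $f_n:=(\M^*-\ka)u_n$. Suppose that the assertion fails. Then there are $\eta_k\downarrow0$ and $n_k\uparrow\infty$ such that $\|f_{n_k}-f\|\le\eta_k$, while the fields $v_k:=(\Lc_{Z_{n_k}}-\ka-\ii\eta_k)^{-1}f$ stay at a positive distance from $u$ in $L^2(\Om')$.

The resolvent estimate gives $\|v_k-u_{n_k}\|\le1+\|u_{n_k}\|$. So $v_k$ is bounded, and $(\M^*-\ka)v_k\to f$. Any weak cluster point of $v_k$ lies in the domain of the $\ka$-limit of a subsequence. That limit is a dissipative extension of $\wh\M$, and hence equals $\wh\M$. Thus $d_k:=v_k-u\wto0$ in $\D$, and $(\M^*-\ka)d_k\to0$.

For $\chi\in C_0^\infty(\Om)$, the div-curl lemma gives $(\chi\M^*d_k|d_k)\to0$, and therefore $\ka(\chi d_k|d_k)\to0$. Here $\ka\neq0$, because $\ker\M$ contains the gradients of test functions. So $d_k\to0$ in $L^2(\Om')$, a contradiction.
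\end{proof}

\section{Discussion: nonlocal walls, Cantor wires, and F- and K-extensions}\label{s:disc}

Let $X'=\HH^{-1/2}(\Div_\Ga)$. By \cite[Corollary 7.2]{EK}, an operator $\mathcal Z$ from $X$ to $X'$ defines an m-dissipative condition $j_u=\mathcal Zh_u$ if and only if $-\ii V^\#\mathcal ZV$ is m-dissipative in $\LL^2_{\mathrm t}(\Ga)$. We use this criterion in the first two examples.

\begin{ex}[a nonlocal wall]
Let $\Ga$ be connected, $\mathbf v:=\n\times(1,0,0)$, and $\mathcal Zh:=\langle h|\mathbf v\rangle\mathbf v$. The corresponding extension is m-dissipative and reciprocal. The traces $j_u$ fill the line $\CC\mathbf v$, which is not invariant under Lipschitz multipliers. By Theorem \ref{t:strong}, the propagation speed is infinite, and the operator is not a strong resolvent limit of Leontovich operators. By Theorem \ref{t:weak}, it is a $\ka$-limit of Leontovich operators with smooth scalar impedances for every real $\ka$.
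\end{ex}

\begin{ex}[Cantor wires]\label{ex:cantor}
Let $\Om=(-2,2)^2\times(0,1)$. On the bottom face, let $\si$ be the product of the middle-thirds Cantor measure in $x_1\in[0,1]$ and the Lebesgue measure in $x_2\in[0,1]$. A disc of radius $r$ has measure at most $Cr^s$ with $s=1+\log2/\log3>1$. Hence $g\si\in H^{-1/2}$ for every bounded $g$.

Define an operator $B$ from $L^2(\si)$ to $X'$ by $Bg:=(0,g\si,0)$, on all $g$ for which this distribution belongs to $X'$. It is closed. It is densely defined, since $\Div_\Ga Bg=(\pa_2g)\si$ for $g\in C_0^\infty(\RR\times(0,1))$. Put $\mathcal Z:=BB^\#$. By von Neumann's theorem, $V^\#\mathcal ZV=(V^\#B)(V^\#B)^*$ is selfadjoint, nonnegative, and nonzero. So $\mathcal Z$ defines an m-dissipative extension $\wh\M$.

As $B$ commutes with smooth multipliers, $P(u,u)=2|B^\#h_u|^2\si$ on $\dom\wh\M$. Thus $\wh\M$ has all the properties of Theorem \ref{t:strong}. Its flux is singular with respect to the surface measure and is not always zero. By \eqref{e:density}, the fields in $\dom\wh\M$ with $L^2$-traces have zero flux, and so they are not dense in $\dom\wh\M$. Hence $\wh\M$ is not the closure of an operator defined by a condition on $L^2$-traces, however singular or degenerate its coefficient may be.
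\end{ex}

\begin{ex}[F- and K-extensions]
Let $z:\Ga\to[0,+\infty)$ be measurable, for instance the indicator of a fat fractal. The pairs $\{h,zh\}\in(X\cap L^2)\times(X'\cap L^2)$ form a nonnegative linear relation $\Theta$. In \cite[Section 9]{EK}, its Friedrichs and Krein--von Neumann extensions $\Theta_{\mathrm F}$ and $\Theta_{\mathrm K}$ are used to define two m-dissipative Maxwell operators.

The relation $\Theta_{\mathrm F}$ consists of the pairs $\{h,j\}\in\Theta^\#$ for which there are $\{h_n,zh_n\}\in\Theta$ with $h_n\to h$ in $X$ and $\int_\Ga z|h_n-h_{n'}|^2\to0$. Moreover, $\Theta_{\mathrm K}=((\Theta^{-1})_{\mathrm F})^{-1}$; see \cite[Sections 5.3 and 5.4]{BHS}. Both descriptions are invariant under Lipschitz multipliers and under complex conjugation. Since the two relations are selfadjoint, the two Maxwell operators are local and reciprocal. By Theorem \ref{t:strong}, both have speed at most $c_0$, and both are strong resolvent limits of Leontovich operators with smooth scalar impedances.
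\end{ex}

Three questions remain open here. Our scalar impedances are complex-valued, and we do not determine the limits of the smaller class of positive coefficients. We do not know whether Corollary \ref{c:lap} holds with $\eta=0$ for a suitable sequence $Z_n$. Finally, the proofs give no bound on the size of $Z_n$ and $(\re Z_n)^{-1}$ needed for a prescribed accuracy.

\end{document}
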